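\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uv}{\underline{v}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Projections of random Cantor sets]{Hausdorff measure of projections of random Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the critical Hausdorff gauge of a rational projection of fractal percolation
whenever this projection loses dimension. If $d$ is its dimension and $b$ is the base of
the construction, then the measure associated with
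$x^d\exp\{\alpha(\log_b(1/x))^{1/3}\}$ jumps from zero to infinity at an explicit value of
$\alpha$. We also prove that no gauge $\varphi$ with monotone $\varphi(x)/x^d$ gives the
projection a positive and finite measure. The proofs treat the fibres of the projection as
subcritical multitype branching processes in random environment.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

This note deals with random Cantor sets on the line whose construction intervals may
overlap. The main example is the projection of fractal percolation in a rational
direction. For random recursive sets without overlaps, such as fractal percolation itself,
the exact Hausdorff measure was found by Graf, Mauldin and Williams \cite{GMW}: the gauge
is a power of $x$ times a power of $\log\log(1/x)$. For projections which lose dimension
the same problem has, to our knowledge, been open since their dimension was computed in
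\cite{DG,Fal}. We show that the answer is of a different kind.

We begin with the model. Vectors and matrices are written in bold, and $|\cdot|$ stands
for the sum of the absolute values of their entries. Fix integers $b\ge2$ and $p\ge1$, and
put $\A:=\{0,\ldots,b-1\}$. Let $(\xi_0,\ldots,\xi_{p(b-1)})$ be a random vector with
non-negative integer coordinates. Consider a Galton--Watson tree in which every individual,
using its own independent copy of this vector, has $\xi_t$ children with \emph{digit} $t$.
The ancestor has position $0$. If an individual has position $y$, then its children with
digit $t$ have position $by+t$. An individual of generation $n$ with position $y$
\emph{covers} the interval $b^{-n}[y,y+p]$, which lies in the interval covered by its
parent. Let $N_n(y)$ be the number of such individuals. Our object is the compact set
\[
K:=\bigcap_{n\ge0}\ \bigcup_{y:\,N_n(y)>0}b^{-n}[y,y+p].
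\]
It is non-empty if and only if the tree is infinite.

Set $\mu_t:=\EE\xi_t$, with $\mu_t:=0$ for all other integers $t$, and define
\[
\M_a:=(\mu_{bi+a-j})_{i,j=0}^{p-1},\quad a\in\A,\qquad
\M_{a_1\ldots a_n}:=\M_{a_1}\cdots\M_{a_n}.
\]
We impose the following conditions.
\begin{itemize}
\item \textbf{Condition H0.} $\sum_t\mu_t>1$ and $\EE\big(\sum_t\xi_t\big)^2<\infty$.
\item \textbf{Condition H1.} There is a word $w$ over $\A$ such that all entries of $\M_w$
are positive.
\end{itemize}
By submultiplicativity, the limit
\[
\lambda(s):=\lim_{n\to\infty}\Big(\sum_{u\in\A^n}|\M_u|^s\Big)^{1/n},\qquad s>0,
\]
exists. The function $\Lambda:=\log\lambda$ is convex, and $\lambda(1)=\sum_t\mu_t$. We
shall see that $\Lambda$ is analytic in a neighbourhood of $(0,1]$. Our last assumption is
\begin{itemize}
\item \textbf{Condition H2.} $\Lambda'(0+)<0\le\Lambda'(1)$.
\end{itemize}
There is then a unique $\theta\in(0,1]$ with $\Lambda'(\theta)=0$. Put
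\[
\rho:=\lambda(\theta),\qquad d:=\log_b\rho,\qquad \sigma^2:=\Lambda''(\theta).
\]
Both $d$ and $\sigma^2$ are positive, see Lemma~\ref{lem:fclt}.

A \emph{gauge} is a continuous non-decreasing function on $[0,\infty)$ which vanishes only
at zero. The Hausdorff measure with gauge $\varphi$ is denoted by $\HH^\varphi$. It depends
only on the values of $\varphi$ near zero. Let
\[
\varphi_\alpha(x):=x^d\exp\big\{\alpha(\log_b(1/x))^{1/3}\big\}\quad\text{for small }x,
\]
and
\[
\alpha_*:=\begin{cases}
\frac32\big(3\pi^2\theta^2\sigma^2\big)^{1/3}&\text{if }\theta<1,\\[1mm]
\frac32\big(\frac34\pi^2\sigma^2\big)^{1/3}&\text{if }\theta=1.
\end{cases}
\]

\begin{theorem}\label{thm:gauge}
Let Conditions {\rm\textbf{H0}--\textbf{H2}} hold.
\begin{itemize}
\item[(a)] If $\alpha<\alpha_*$, then $\HH^{\varphi_\alpha}(K)=0$ a.s.
\item[(b)] If $\alpha>\alpha_*$, then, a.s.\ on $\{K\ne\emptyset\}$, the
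$\HH^{\varphi_\alpha}$-measure of $K$ is infinite and not $\sigma$-finite.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:noexact}
Let Conditions {\rm\textbf{H0}--\textbf{H2}} hold, and let $\varphi$ be a gauge such that
$\varphi(x)/x^d$ is monotone near zero. Then either $\HH^\varphi(K)=0$ a.s., or
$\HH^\varphi(K)=\infty$ a.s.\ on $\{K\ne\emptyset\}$.
\end{theorem}

We now turn to fractal percolation. Divide $[0,1]^D$ into $b^D$ equal cubes indexed by
$\mathbf k\in\A^D$, keep these cubes independently with probabilities $q_{\mathbf k}$, and
repeat the procedure in each retained cube. Let $F$ be the limit set. Up to reflections of
the cube, a rational direction is given by a vector $\mathbf n\in\mathbb Z_+^D$ whose
coordinates have greatest common divisor $1$. The projection
$K=\{(\mathbf n,\x):\x\in F\}$ is a set of the above form. Here $p=|\mathbf n|$, and
$\xi_t$ is the number of retained cubes with $(\mathbf n,\mathbf k)=t$.

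\begin{corollary}\label{cor:proj}
Assume that all $q_{\mathbf k}$ are positive and $\sum q_{\mathbf k}>1$. Let $K$ be a
rational projection of $F$ such that $\dim_HK<\min\{1,\dim_HF\}$ with positive probability.
Then Conditions {\rm\textbf{H0}--\textbf{H2}} hold with $\theta<1$, so that
Theorems~\ref{thm:gauge} and~\ref{thm:noexact} apply to $K$.
\end{corollary}

For example, let $b=D=2$. Keep the two left squares always and each right square with
probability $1/8$, and project onto the horizontal axis. Then $\lambda(s)=2^s+4^{-s}$,
$\theta=1/3$, $d=\log_23-2/3$ and
$\alpha_*=\frac32(\frac23\pi^2\log^22)^{1/3}\approx2.20$. The dimension can drop in oblique
directions as well. Take $\mathbf n=(1,1)$, let $q_{\mathbf k}=1$ for $k_1+k_2=b-1$, and let
the other probabilities be small. Then
$\lambda(1/2)\le\sum_t\mu_t^{1/2}<b=\lambda(0+)\le\lambda(1)$, which gives \textbf{H2} with
$\theta<1$.

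The case $p=1$ corresponds to coordinate projections. Their box dimension was found by
Dekking and Grimmett \cite{DG} and their Hausdorff dimension by Falconer \cite{Fal}. Barral
and Feng \cite{BF} studied the projected random measures. The same case arises in Kimmel's
model of cell division, where $K$ codes the infinite lines of infected cells, see Bansaye
\cite{Ban}. The description of rational projections by multitype branching processes in
random environment (BPRE's) has been used by Orgov\'anyi and Simon \cite{OS} to study
Lebesgue measure and interior points. When all $q_{\mathbf k}$ are equal, the dimension of a
planar set $F$ does not drop in any direction, see Rams and Simon \cite{RS}.

In the terminology of BPRE's, $\theta<1$ is the weakly subcritical case and $\theta=1$ is
the intermediately subcritical one. For $\theta<1$ the order of the survival probability
was found by Guivarc'h and Liu \cite{GL} when $p=1$, and by Peign\'e and Pham \cite{PP}
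for a class of positive matrices. Where these results apply, the expected number of
intervals of length $b^{-n}$ in the $n$-th approximation of $K$ is of order
$\rho^nn^{-3/2}$. This gives $\HH^\varphi(K)=0$ for $\varphi(x)=o(x^d|\log x|^{3/2})$, and
we know of no sharper earlier result. By Theorem~\ref{thm:gauge}, the true correction to
$x^d$ exceeds every power of $|\log x|$, already for $p=1$.

Our method comes from the work of Vatutin and Wachtel \cite{VW} on strongly subcritical
multitype BPRE's. They control the reciprocal of the survival probability by a series in the
reciprocals of the mean population sizes. They then remove the exponential factor by a
change of measure built from an eigenfunction of the transfer operator of the mean matrices.
For us the environment is the digit sequence of a point, so the changed measure is a measure
on the line. We use it, with parameter $\theta$, to construct both coverings and mass
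distributions. Lemma~\ref{lem:var} extends the bound by reciprocals from one environment to
a measure on environments, and Lemma~\ref{lem:energy} turns it into an energy estimate in
the manner of Lyons \cite{Ly}. The block argument for small deviations is that of Mogulskii
\cite{Mog}. The optimization which produces $\alpha_*$ was solved by Jaffuel \cite{Jaf} for
a different problem, the survival of a branching random walk under a barrier.

We do not decide which alternative of Theorem~\ref{thm:noexact} occurs for
$\varphi_{\alpha_*}$, and we do not study the gauge when \textbf{H2} fails.

\section{Proof of Theorem~\ref{thm:gauge}}

Conditions \textbf{H0} and \textbf{H1} are assumed throughout, and $\ell$ is the length of
$w$. The constants $c,C>0$ and $\kappa\in(0,1)$ may change from line to line.

\subsection{Representation for the covering numbers}

A \emph{cell} of level $n$ is an interval $b^{-n}[y,y+1]\subset[0,p]$ with integer $y$. If
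$y=ib^n+a_1b^{n-1}+\cdots+a_n$ with $a_k\in\A$, we denote this cell by
$u=(i;a_1\ldots a_n)$. We write $|u|=n$, and $u|k$ for the cell of level $k$ containing
$u$. Put
\[
\Z_u:=\big(N_n(y),N_n(y-1),\ldots,N_n(y-p+1)\big).
\]
Thus $|\Z_u|$ individuals of generation $n$ cover $u$. We call $u$ \emph{occupied} if
$\Z_u\neq\mathbf 0$. The unions of occupied cells of level $n$ decrease to $K$.

Let $\mathcal F_n$ be generated by the first $n$ generations. An individual with position
$y-i$ has, on average, $\mu_{bi+a-j}$ children with position $by+a-j$. Hence
\[
\EE[\Z_{ua}\,|\,\mathcal F_n]=\Z_u\M_a,\qquad
\vv_u:=\EE\Z_u=\mathbf e_i\M_{a_1}\cdots\M_{a_n}.
\]
Cells with $\vv_u=\mathbf 0$ are a.s.\ unoccupied and will be ignored. If $u$ is occupied,
then so is every $u|k$. Therefore,
\begin{equation}\label{first}
\PP(\Z_u\ne\mathbf 0)\le\min_{0\le k\le|u|}|\vv_{u|k}|.
\end{equation}

Let $\uv_u$ be the smallest \emph{positive} coordinate of $\vv_u$. Immediately after an
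occurrence of $w$ all coordinates of the mean vector are comparable. Each further letter
changes the ratio $|\vv_u|/\uv_u$ by at most a constant factor upwards. Consequently, for
$m\ge1$,
\begin{equation}\label{reg}
\uv_u\ge e^{-Cm}|\vv_u|\quad\text{if $|u|\le m$ or $w$ occurs in the last $m$ letters of $u$.}
\end{equation}

For a finite measure $\nu$ on $\A^{\mathbb N}$ and a cell $u=(0;a_1\ldots a_n)$ we denote by
$\nu(u)$ the mass of the cylinder $[a_1\ldots a_n]$. For cells outside $[0,1]$ we put
$\nu(u):=0$. We consider only measures with $\nu(u)=0$ whenever $\vv_u=\mathbf 0$, and
terms with $\nu(u)=0$ are omitted from all sums.

\begin{lemma}\label{lem:var}
The variable $Y:=\sum_{|u|=n}\nu(u)|\Z_u|/|\vv_u|$ has mean $\nu(\A^{\mathbb N})$, and
\[
\mathrm{Var}\,Y\le C\sum_{m=1}^n\sum_{|u|=m}\frac{\nu(u)^2}{\uv_u},
\]
where $C$ does not depend on $\nu$ and $n$.
\end{lemma}

\begin{proof}
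Define column vectors by $\mathbf c_u:=\nu(u)\mathbf 1/|\vv_u|$ for $|u|=n$ and
$\mathbf c_u:=\sum_a\M_a\mathbf c_{ua}$ for $|u|<n$. Then $\vv_u\mathbf c_u=\nu(u)$ for
every $u$, and
\[
Y_m:=\EE[Y\,|\,\mathcal F_m]=\sum_{|u|=m}\Z_u\mathbf c_u=\sum_yN_m(y)\eta_m(y).
\]
Here $\eta_m(y):=\sum_{j=0}^{p-1}c_{u(y+j)}(j)$, and $u(y)$ is the cell $b^{-m}[y,y+1]$.
Given $\mathcal F_{m-1}$, the variable $Y_m$ is a sum of independent terms
$\sum_t\xi_t\eta_m(by+t)$, one for each individual of generation $m-1$, with $y$ its
position. By \textbf{H0}, $\EE[\xi_t\sum_{t'}\xi_{t'}]\le C\mu_t$ for all $t$. Using the
Cauchy--Schwarz inequality twice, we get
\[
\EE(Y_m-Y_{m-1})^2\le C\sum_y\EE N_m(y)\,\eta_m(y)^2
\le Cp\sum_{|u|=m}\sum_jv_u(j)c_u(j)^2.
\]
The inner sum is at most $(\vv_u\mathbf c_u)^2/\uv_u=\nu(u)^2/\uv_u$. It remains to sum
over $m$.
\end{proof}

For $\nu$ concentrated on one cell $u\subset[0,1]$ of level $n$, the Paley--Zygmund
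inequality gives
\begin{equation}\label{recip}
\frac1{\PP(|\Z_u|\ge|\vv_u|/2)}\le C\sum_{k=0}^n\frac1{\uv_{u|k}}.
\end{equation}
This is our counterpart of the representation in \cite{VW}. It does not require the entries
of the mean matrices to be comparable.

Call a gauge \emph{doubling} if $\varphi(2x)\le C\varphi(x)$ for all $x$. The set $K$ is the
union of similar copies of the sets generated by the children of the ancestor. Hence, for a
doubling gauge, each of the properties $\HH^\varphi(K)=0$ and $\HH^\varphi(K)<\infty$ holds
for finite trees and passes from a tree to the subtrees of these children. By the zero--one
law for inherited properties \cite[Proposition~5.6]{LP}, each of them has probability $0$ or
$1$ given $\{K\ne\emptyset\}$.

\begin{lemma}\label{lem:energy}
Let $\nu$ be a probability measure such that
\begin{equation}\label{frost}
\nu(u)\le\varepsilon_k\min_{0\le j\le k}\uv_{u|j}\quad\text{whenever }|u|=k,\ \nu(u)>0.
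\end{equation}
If $\varphi$ is a doubling gauge and
$\sum_{k\ge0}\varphi(b^{-k})^{-1}\big(k\varepsilon_k+\sum_{m\ge k}\varepsilon_m\big)<\infty$,
then $\HH^\varphi(K)>0$ a.s.\ on $\{K\ne\emptyset\}$.
\end{lemma}

\begin{proof}
For $|u|\le n$ let $Y_n(u)$ be the sum of $\nu(u')|\Z_{u'}|/|\vv_{u'}|$ over the cells
$u'\subset u$ of level $n$. Lemma~\ref{lem:var}, applied to the restriction of $\nu$ to $u$,
and \eqref{frost} give
\[
\EE Y_n(u)^2\le C\nu(u)\Big(k\varepsilon_k+\sum_{m\ge k}\varepsilon_m\Big),\qquad k=|u|.
\]
Hence $\mathcal E_n:=\sum_{|u|\le n}Y_n(u)^2/\varphi(b^{-|u|})$ has bounded expectation.
Moreover, $Y_n:=Y_n([0,1])$ has mean $1$ and bounded second moment. By the Paley--Zygmund
and Markov inequalities, there is $\delta>0$ such that each of the events
$\{Y_n\ge1/2,\ \mathcal E_n\le1/\delta\}$ has probability at least $\delta$. So, with
probability at least $\delta$, infinitely many of them occur.

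Suppose that this happens. Let $\{J\}$ be a finite covering of $K$ by open intervals of
length at most $1$. For large $n$ it covers all occupied cells of level $n$. Replace each $J$
with $b^{-k-1}<|J|\le b^{-k}$ by the at most two cells of level $k$ which meet it. The
resulting family $\mathcal U$ satisfies
$\sum_{u\in\mathcal U}\varphi(b^{-|u|})\le C\sum_J\varphi(|J|)$. For large $n$, every
occupied cell of level $n$ lies in a member of $\mathcal U$. Thus, for infinitely many $n$,
\[
\frac14\le\Big(\sum_{u\in\mathcal U}Y_n(u)\Big)^2
\le\mathcal E_n\sum_{u\in\mathcal U}\varphi(b^{-|u|})\le\frac C\delta\sum_J\varphi(|J|).
\]
Since $K$ is compact, $\HH^\varphi(K)>0$. The zero--one law completes the proof.
\end{proof}

\subsection{Exponential change of measure}

The construction below is that of \cite{BDGM} and \cite{VW}; see also \cite{FL}. We give
proofs, because our matrices may have zero entries and we make no non-arithmeticity
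assumption.

Put $\Sigma_n(s):=\sum_{u\in\A^n}|\M_u|^s$. This sequence is submultiplicative. Since
$|\M_u\M_w\M_{u'}|\ge c|\M_u||\M_{u'}|$, we also have
$\Sigma_{n+m+\ell}\ge c\,\Sigma_n\Sigma_m$. Hence
$\lambda(s)^n\le\Sigma_n(s)\le C\lambda(s)^n$. For a non-negative row vector $\x$ we have
$\x\M_w\ge c|\x|\mathbf 1$, and so
\begin{equation}\label{sums}
c|\x|^s\le\lambda(s)^{-n}\sum_{u\in\A^n}|\x\M_u|^s\le C|\x|^s,\qquad n\ge\ell,
\end{equation}
with constants depending on $s>0$.

Fix $s\in(0,1]$. The functions in the middle of \eqref{sums} are uniformly H\"older
continuous. Let $r$ be a limit point of their Ces\`aro means. It is non-decreasing in each
coordinate and homogeneous of degree $s$, and
\[
c|\x|^s\le r(\x)\le C|\x|^s,\qquad\sum_{a\in\A}r(\x\M_a)=\lambda(s)r(\x).
\]
For $\x$ in the simplex $\mathbb S:=\{\x\ge\mathbf 0:|\x|=1\}$ we may therefore define a
probability measure on $\A^{\mathbb N}$ by
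\begin{equation}\label{tilt}
\QQ^{\x}([u]):=\frac{r(\x\M_u)}{\lambda(s)^nr(\x)},\qquad u\in\A^n.
\end{equation}
The corresponding expectation is $\EE^{\x}$. For $\omega\in\A^{\mathbb N}$ put
\[
S_n:=\log|\x\M_{\omega_1\ldots\omega_n}|,\qquad
\mathbf X_n:=e^{-S_n}\x\M_{\omega_1\ldots\omega_n}.
\]
Given the first $n$ letters, the remaining ones have law $\QQ^{\mathbf X_n}$. The increments
of $S_n$ are bounded from above. If $u$ is a word with positive $\M_u$, then
$\inf_\x\QQ^\x([u])>0$. In particular,
\begin{equation}\label{gap}
\QQ^\x(w\text{ does not occur in }\omega_{n+1}\ldots\omega_{n+m})\le C\kappa^m.
\end{equation}

\begin{lemma}\label{lem:exp}
The function $\Lambda$ is analytic near $s$. There is $\zeta_0>0$ such that, uniformly in
$\x\in\mathbb S$ and complex $|\zeta|\le\zeta_0$,
\begin{equation}\label{expansion}
\EE^\x e^{\zeta S_n}=e^{n(\Lambda(s+\zeta)-\Lambda(s))}H_\zeta(\x)+O(\kappa^n),
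\end{equation}
where $H_\zeta(\x)$ is bounded, holomorphic in $\zeta$, and $H_0=1$.
\end{lemma}

\begin{proof}
Let
$\Delta(\x,\x'):=\inf\{\log(t'/t):t\x\le\x'\le t'\x,\ t>0\}\in[0,\infty]$ be the Hilbert
distance. Non-negative matrices do not increase $\Delta$. By Birkhoff's theorem \cite{Bir},
the positive matrix $\M_w$ contracts it by a factor $\tau<1$, and its image has finite
diameter $\Delta_0$. Let $\mathcal B$ be the Banach space of bounded functions $g$ on
$\mathbb S$ with finite Lipschitz constant $[g]$ for the metric $\min\{\Delta,1\}$. Put
$\osc g:=\sup|g(\x)-g(\x')|$ and $Pg(\x):=\EE^\x g(\mathbf X_1)$.

Let $\Delta=\Delta(\x,\x')<\infty$. By monotonicity and homogeneity of $r$, we have
$\QQ^{\x'}\ge e^{-s\Delta}\QQ^\x$. So the two letter sequences can be coupled to coincide
with probability $e^{-s\Delta}$, and to have law $\QQ^\x$ on that event. Each consecutive
block of $\ell$ letters equals $w$ with conditional probability at least $c$, and then it
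contracts the distance by $\tau$. It follows that
\begin{equation}\label{couple}
|P^ng(\x)-P^ng(\x')|\le(1-e^{-s\Delta})\osc g+C\kappa^n\Delta\,[g].
\end{equation}
This yields $[P^ng]\le\osc g+C\kappa^n[g]$. For arbitrary $\x,\x'$ we can let both sequences
begin with $w$ with probability $c$, and then apply \eqref{couple} with
$\Delta\le\Delta_0$. Hence, for some $\delta\in(0,1)$,
\[
\osc P^ng\le(1-\delta)\osc g+C\kappa^n[g].
\]
For large $n$, the operator $P^n$ thus contracts the seminorm $\osc g+\frac\delta2[g]$ by the
factor $1-\delta/2$. (This way of combining two bounds is taken from \cite{HM}.) So $1$ is a
simple eigenvalue of $P$ on $\mathcal B$, and the rest of the spectrum lies in a smaller disc.

Consider $P_\zeta g(\x):=\EE^\x[e^{\zeta S_1}g(\mathbf X_1)]$ for $|\zeta|<s/2$. The weights
$\QQ^\x([a])|\x\M_a|^\zeta$ are bounded by $C|\x\M_a|^{s+\mathrm{Re}\,\zeta}\le C$. They
change by a factor $1+O(\Delta)$ when $\x$ moves by $\Delta\le1$. So $P_\zeta$ is a bounded
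holomorphic family of operators on $\mathcal B$. Perturbation theory for an isolated simple
eigenvalue \cite[Chapter~VII]{Kato} gives
$P_\zeta^n1=\lambda_\zeta^nH_\zeta+O(\kappa^n)$ for small $\zeta$, with holomorphic
$\lambda_\zeta$ and $H_\zeta$. For real $\zeta$, relations \eqref{sums} and \eqref{tilt} show
that $\lambda_\zeta=\lambda(s+\zeta)/\lambda(s)$.
\end{proof}

In the rest of this section and in the next one we assume \textbf{H2} and take $s=\theta$.

\begin{lemma}\label{lem:fclt}
We have $\rho>1$ and $\sigma^2>0$. For every sequence $\x_n\in\mathbb S$, the process
$(S_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ under $\QQ^{\x_n}$ converges weakly to $\sigma B$,
where $B$ is a standard Brownian motion.
\end{lemma}

\begin{proof}
The function $\Lambda$ is convex, analytic and non-constant, so
$\Lambda(\theta+\zeta)>\Lambda(\theta)$ for small $\zeta>0$. Since
$\Sigma_n(\theta+\zeta)\le\Sigma_n(\theta)\max_{u\in\A^n}|\M_u|^\zeta$, the norms $|\M_u|$
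are unbounded. Hence there is a word $w'=wuw$ such that all entries of $\M_{w'}$ are at least
$2$. There are two letters $a\ne a'$ with non-zero matrices, since otherwise $\Lambda$ would
be linear. For large $k$, the words $w'a(w')^k$ and $w'a'(w')^k$ have matrices with all
entries at least $1$. Their concatenations show that $\rho>1$.

Differentiating \eqref{expansion} at zero, we see that $g(\x):=\lim_n\EE^\x S_n$ exists and
is bounded, and that $\EE^\x S_n^2=n\sigma^2+O(1)$. By the Markov property,
$S_n+g(\mathbf X_n)$ is a martingale. If $\sigma=0$, it is bounded in $L^2$, and then $S_n$
is a.s.\ bounded. But every word $(w')^k$ occurs a.s., and it raises $S_n$ by at least
$k\log2$. Hence $\sigma>0$.

Taking $\zeta=it/\sqrt n$ in \eqref{expansion}, we get the central limit theorem uniformly
in $\x$. The Markov property then gives convergence of the finite-dimensional distributions.
Cauchy's estimate on the circle $|\zeta|=\zeta_0/\sqrt n$ gives $\EE^\x S_n^4\le Cn^2$, and
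tightness follows from Kolmogorov's criterion.
\end{proof}

\subsection{Probability of staying in a strip}

For a starting level $z\ge0$ define the reflected walk by
\[
L_k:=\max\Big\{0,\,-z-\min_{0\le j\le k}S_j\Big\},\qquad R_k:=z+S_k+L_k.
\]
The pair $(\mathbf X_k,R_k)$ is a Markov chain, and $L_k$ is an additive functional of its
transitions. Put
\[
\gamma:=\pi^2\sigma^2/2\ \text{ if }\theta<1,\qquad
\gamma:=\pi^2\sigma^2/8\ \text{ if }\theta=1.
\]
In both cases
\begin{equation}\label{opt}
\alpha_*=\tfrac32(6\gamma\theta^2)^{1/3}=\min_{\beta>0}\big(\theta\beta+3\gamma\beta^{-2}\big).
\end{equation}
Call a word \emph{$h$-regular} if each of its subwords of length $\lceil\sqrt h\,\rceil$
contains $w$.

\begin{lemma}\label{lem:strip}
There are $c_0,C_0>0$ such that the following holds for every $T\ge1$, all $h\ge h(T)$ and
all $\x\in\mathbb S$, with $m:=\lfloor Th^2\rfloor$.
\begin{itemize}
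\item[(a)] If $0\le z\le h$, then
$\EE^\x\big[e^{-(1-\theta)L_m};\ \max_{k\le m}R_k\le h\big]\le C_0e^{-\gamma T}$.
\item[(b)] If $h/3\le z\le2h/3$, then the event
\[
\Big\{\max_{k\le m}R_k<h,\ (1-\theta)L_m=0,\ \tfrac25h<R_m<\tfrac35h,\
\omega_1\ldots\omega_m\text{ is $h$-regular}\Big\}
\]
has $\QQ^\x$-probability at least $c_0e^{-\gamma T}$.
\end{itemize}
\end{lemma}

\begin{proof}
By compactness it suffices to estimate the limits along sequences $h\to\infty$ with
arbitrary $\x=\x_h$ and with $z/h\to z_0$. We use Lemma~\ref{lem:fclt} and the continuity of
the reflection map.

If $\theta=1$, the upper limit in (a) is at most the probability that $|z_0+\sigma B_t|\le1$
for $t\le T$. If $\theta<1$, we use
$e^{-(1-\theta)L_m}\le\mathbb I\{L_m\le\delta h\}+o(1)$ and then let $\delta\to0$. The upper
limit is then at most the probability that $z_0+\sigma B_t\in[0,1]$ for $t\le T$. The two
values of $\gamma$ are the principal Dirichlet eigenvalues of $-\frac12\sigma^2d^2/dx^2$ on
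$(-1,1)$ and on $(0,1)$. So the eigenfunction expansion bounds these probabilities by
$Ce^{-\gamma T}$.

In (b), the word is $h$-regular with probability tending to $1$, by \eqref{gap}. If
$\theta<1$, we replace the condition $L_m=0$ by $z+\min_{k\le m}S_k>0$. The conditions on the
walk now define an open set of paths. Its Brownian probability is at least $ce^{-\gamma T}$
for $T\ge1$ and $z_0\in[1/3,2/3]$, by the same expansion.
\end{proof}

\subsection{Construction of a covering}

We prove part (a) of the theorem, and may assume that $0<\alpha<\alpha_*$. For a cell
$u=(i;a_1\ldots a_k)$ we evaluate $S_k,L_k,R_k$ on its letters, with $\x=\mathbf e_i$ and
$z=0$. Then $|\vv_u|=e^{S_k}$, and \eqref{first} reads
$\PP(\Z_u\ne\mathbf 0)\le e^{-L_k}$. By \eqref{tilt}, for every function $g\ge0$ on the cells
of level $k$,
\begin{equation}\label{count}
\sum_{|u|=k}e^{-L_k}g(u)\le C\rho^k\sum_{i=0}^{p-1}
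\EE^{\mathbf e_i}\big[e^{-\theta R_k-(1-\theta)L_k}g\big].
\end{equation}

We first choose a barrier. Let $G$ solve
\[
G'(t)=\frac{\gamma}{f(t)^2},\quad G(0)=0,\quad\text{where}\quad
\theta f(t):=1+\alpha t^{1/3}-G(t).
\]
We claim that $\theta f$ reaches the value $1/2$. Otherwise the solution exists for all
$t$, and $\eta:=\liminf_{t\to\infty}t^{-1/3}G(t)$ belongs to $[0,\alpha]$. For every
$\beta>(\alpha-\eta)/\theta$ we have $f(t)\le\beta t^{1/3}$ for large $t$. Integrating $G'$
gives $\eta\ge3\gamma\beta^{-2}$, so that $\theta\beta+\eta\ge\alpha_*$ by \eqref{opt}.
Letting $\beta$ decrease to $(\alpha-\eta)/\theta$, we get $\alpha\ge\alpha_*$, a
contradiction. Let $t_1$ be the first time at which $\theta f=1/2$.

For large $n$ put $\bar n:=\lfloor t_1n\rfloor$, $\psi(k):=n^{1/3}f(k/n)$ and
\[
A_k:=\max_i\EE^{\mathbf e_i}\big[e^{-(1-\theta)L_k};\ R_j\le\psi(j)\text{ for all }j\le k\big].
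\]
Fix $\delta>0$ and a large $T$. Split time into blocks by $k_0:=0$,
$h_j:=(1+\delta)\psi(k_j)$ and $k_{j+1}:=k_j+\lfloor Th_j^2\rfloor$. The blocks have length
$O(n^{2/3})$, and $f$ is continuous and positive on $[0,t_1]$. So, for large $n$, we have
$\psi\le h_j$ on the $j$-th block. The number of blocks completed by time $k$ is
\[
\frac{n^{1/3}}{\gamma T(1+\delta)^2}\big(G(k/n)+o(1)\big),
\]
uniformly in $k\le\bar n$. By the Markov property and Lemma~\ref{lem:strip}(a), each of them
contributes a factor at most $C_0e^{-\gamma T}$ to $A_k$. Since $T$ and $\delta$ are
arbitrary,
\begin{equation}\label{Ak}
A_k\le\exp\big\{-n^{1/3}\big(G(k/n)-o(1)\big)\big\}\quad\text{uniformly in }k\le\bar n.
\end{equation}

Now cover $K$ as follows. Take every occupied cell whose level $k\le\bar n$ is the first
time at which $R_k>\psi(k)$. Add every occupied cell of level $\bar n$ along which this has
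not happened. All these cells have level at least $cn^{1/3}$, since the increments of $R_k$
are bounded from above. We have $\varphi_\alpha(b^{-k})=\rho^{-k}e^{\alpha k^{1/3}}$. So, by
\eqref{count}, the expected sum of $\varphi_\alpha(b^{-|u|})$ over the covering is at most
\[
C\sum_{k=1}^{\bar n}e^{\alpha k^{1/3}-\theta\psi(k)}A_{k-1}+Ce^{\alpha\bar n^{1/3}}A_{\bar n}.
\]
By \eqref{Ak} and the definitions of $f$ and $t_1$, this does not exceed
\[
Cn\,e^{-(1+o(1))n^{1/3}}+Ce^{-(1/2+o(1))n^{1/3}}.
\]
The bound tends to zero, and Fatou's lemma gives $\HH^{\varphi_\alpha}(K)=0$ a.s.

\subsection{Construction of a mass distribution}

Let $\alpha>\alpha_*$, and choose $\delta>0$ with $\alpha_*+3\delta<\alpha$. Let $\beta$ be
the minimizer in \eqref{opt}. Take $T\ge1$ so large that
$3\log(1/c_0)<\delta T\beta^2$, and put
\[
k_0:=0,\qquad h_j:=\beta(k_j+k_*)^{1/3},\qquad k_{j+1}:=k_j+\lfloor Th_j^2\rfloor.
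\]
Here $k_*$ is so large that $h_0\ge h(T)$ and $h_{j+1}\le\frac65h_j$ for all $j$. Start
with $\x=\mathbf e_0$ and $z=h_0/2$. Define $\nu$ block by block: given the first $k_j$
letters, draw the next $k_{j+1}-k_j$ letters from $\QQ^{\mathbf X_{k_j}}$ conditioned on the
event of Lemma~\ref{lem:strip}(b), with $h=h_j$ and starting level $R_{k_j}$. The
construction can be continued, since
$(\frac25h_j,\frac35h_j)\subset[\frac13h_{j+1},\frac23h_{j+1}]$.

Let $|u|=k$ and $\nu(u)>0$. The number of blocks begun before time $k$ is
$(1+o(1))\,3k^{1/3}/(T\beta^2)$. Each conditioning multiplies probabilities by at most
$c_0^{-1}e^{\gamma T}$. Hence, by \eqref{tilt} and the choice of $T$,
\[
\nu(u)\le C\rho^{-k}\exp\big\{\theta S_k+(3\gamma\beta^{-2}+\delta)k^{1/3}\big\}.
\]
For $j\le k$ we have $S_j\ge-z-L_k$. Regularity of the blocks and \eqref{reg} therefore give
\[
\min_{j\le k}\uv_{u|j}\ge c\exp\{-L_k-Ck^{1/6}\}.
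\]
Finally, $(1-\theta)L_k=0$ by construction, so that
\[
\theta S_k+L_k\le\theta R_k+(1-\theta)L_k\le\theta\beta(k+k_*)^{1/3}.
\]
These three bounds show that \eqref{frost} holds with
$\varepsilon_k=C\rho^{-k}\exp\{(\alpha_*+2\delta)k^{1/3}\}$. Since $\rho>1$, we have
$\sum_{m\ge k}\varepsilon_m\le C\varepsilon_k$. So Lemma~\ref{lem:energy} applies to
$\varphi_{\alpha'}$ with $\alpha':=\alpha_*+3\delta$, and $\HH^{\varphi_{\alpha'}}(K)>0$
a.s.\ on $\{K\ne\emptyset\}$. As $\varphi_{\alpha'}=o(\varphi_\alpha)$ at zero, every set of
$\sigma$-finite $\HH^{\varphi_\alpha}$-measure has $\HH^{\varphi_{\alpha'}}$-measure zero.
This proves part (b).\qed

\section{Proof of Theorem~\ref{thm:noexact}}

If $\varphi(x)/x^d$ is bounded near zero, then $\HH^\varphi(K)=0$ by
Theorem~\ref{thm:gauge}(a). Otherwise, after making $\varphi$ constant away from zero, we may
assume that $\varphi(x)/x^d$ is non-increasing on $(0,\infty)$. Then $\varphi$ is doubling
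and $\chi(n):=\rho^n\varphi(b^{-n})$ is non-decreasing. If $\chi(n)>\exp(n^{3/8})$ for all
large $n$, then Theorem~\ref{thm:gauge}(b) applies. So we may assume that
\begin{equation}\label{small}
\chi(k)\le\exp(n^{3/8})\quad\text{for all }k\le n
\end{equation}
holds for infinitely many $n$. Below, $n$ tends to infinity through these values.

Let $\HH^\varphi_\infty$ be the Hausdorff content, defined by coverings of unrestricted
diameter. It has the same null sets as $\HH^\varphi$. Suppose that
$\EE\HH^\varphi_\infty(K)>0$. By the zero--one law it suffices to show that
$\HH^\varphi(K)=\infty$ with positive probability. We shall see that the content comes from
cells along which the walk has stayed in a narrow strip, and that many more cells carry an
equally large population.

\subsection{Content generated by one position}

Let $\Phi_n(m)$ be the expected content of the union of $m$ independent copies of $b^{-n}K$.
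Let $K_y$ be the part of $K$ generated by the individuals of generation $n$ with position
$y$. Given $\mathcal F_n$, the sets $K_y$ are independent, and the conditional mean of
$\HH^\varphi_\infty(K_y)$ is $\Phi_n(N_n(y))$. The function $\Phi_n$ is non-decreasing and
subadditive. Hence
\[
\Phi_n(m)\le\big(\mathbb I\{m\ge1\}+m/m'\big)\Phi_n(m'),\qquad m'\ge1.
\]
For a cell $u$ of level $n$ we take $m'=\lceil e^{R_n}\rceil$, with the conventions of
\eqref{count}. Since $S_n-R_n=-L_n$, this gives
\begin{equation}\label{Phi}
\EE\Phi_n(|\Z_u|)\le2e^{-L_n}\Phi_n(\lceil e^{R_n}\rceil).
\end{equation}

Put $h:=n^{2/5}$. Consider the occupied cells whose level $k\le n$ is the first time at which
$R_k>h$. By \eqref{count} and \eqref{small}, the expected sum of $\varphi(b^{-|u|})$ over
them is at most $Cn\exp(n^{3/8}-\theta h)=o(1)$. Every point of $K$ outside these cells
belongs to some $K_y$, where $y$ is one of the $p$ positions which cover a cell of level $n$
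with $\max_{k\le n}R_k\le h$. Using \eqref{Phi} and \eqref{count}, we obtain
\[
\EE\HH^\varphi_\infty(K)\le o(1)+C\rho^n
\max_i\EE^{\mathbf e_i}\Big[e^{-(1-\theta)L_n};\max_{k\le n}R_k\le h\Big]
\sup_{0\le z\le h}e^{-\theta z}\Phi_n(\lceil e^z\rceil).
\]
Lemma~\ref{lem:strip}(a), with a fixed large $T$, bounds the expectation on the right by
$\exp(-cn/h^2)=\exp(-cn^{1/5})$. Consequently, for large $n$ there is
$z_n\in[0,n^{2/5}]$ such that
\begin{equation}\label{large}
\Phi_n(\lceil e^{z_n}\rceil)\ge\rho^{-n}\exp\{\theta z_n+cn^{1/5}\}.
\end{equation}

\subsection{The number of well populated positions}

Fix a large $k_*$ and put, for $0\le k\le n$,
\[
h(k):=\big(\min\{k+k_*,\,n-k+n^{1/5}\}\big)^{1/2},\qquad
\psi(k):=h(k)-h(0)+z_nk/n.
\]
Define blocks by $k_0:=0$, $h_j:=h(k_j)$ and $k_{j+1}:=k_j+\lfloor h_j^2/100\rfloor$, until
time $n$ is reached. There are $O(\log n)$ blocks. For large $n$, the functions $h$ and
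$\psi$ differ on the $j$-th block from their values at $k_j$ by at most $h_j/100$ and
$h_j/50$ respectively.

Suppose that $|S_{k_j}-\psi(k_j)|\le h_j/8$, which is true for $j=0$. We require that the
$j$-th block be $h_j$-regular, and that on this block $S_k$ stay within $h_j/20$ of the
linear function which goes from $S_{k_j}$ to $\psi(k_j)$. By Lemma~\ref{lem:fclt} and
\eqref{gap}, this has conditional $\QQ^{\mathbf e_0}$-probability at least $c$, provided that
$k_*$ is large. It implies that $|S_k-\psi(k)|\le h(k)/4$ for all $k\le n$ in the block. It
also implies the initial assumption for the next block.

Let $U_n$ be the set of cells $u\subset[0,1]$ of level $n$ whose letters begin a sequence
meeting all these requirements. The corresponding cylinders have total
$\QQ^{\mathbf e_0}$-measure at least $n^{-C}$. For $u\in U_n$ and large $n$ we have
\[
z_n+\tfrac12n^{1/10}\le S_n\le z_n+2n^{1/10}.
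\]
Hence, by \eqref{tilt},
\begin{equation}\label{many}
\#U_n\ge\rho^n\exp\{-\theta z_n-3n^{1/10}\}.
\end{equation}
Further, by \eqref{reg},
\[
\sum_{k=0}^n\frac1{\uv_{u|k}}\le\sum_{k=0}^n
\exp\Big\{h(0)-\tfrac34h(k)+C\sqrt{h(k)}\Big\}\le C
\]
uniformly in $n$. So \eqref{recip} gives
$\PP(|\Z_u|\ge p\lceil e^{z_n}\rceil)\ge c_1>0$ for all $u\in U_n$. The fraction of cells in
$U_n$ with this property lies in $[0,1]$ and has mean at least $c_1$. It is therefore at
least $c_1/2$ with probability at least $c_1/2$. Each position covers only $p$ cells. So on
this event there are at least $c_1\#U_n/(2p)$ positions $y$ with
$N_n(y)\ge\lceil e^{z_n}\rceil$.

On the same event, \eqref{large} and \eqref{many} show that the conditional mean of
$\sum_y\HH^\varphi_\infty(K_y)$ given $\mathcal F_n$ is at least $\exp(cn^{1/5})$. The
summands are conditionally independent and bounded by $\varphi(pb^{-n})$. By Chebyshev's
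inequality, the sum exceeds $\frac12\exp(cn^{1/5})$ with probability at least $c_1/4$ for
large $n$. Every point belongs to at most $p+1$ of the sets $K_y\subset K$, so that
\[
\sum_y\HH^\varphi_\infty(K_y)\le(p+1)\HH^\varphi(K).
\]
Letting $n\to\infty$, we conclude that $\PP(\HH^\varphi(K)=\infty)\ge c_1/4$.\qed

\section{Proof of Corollary~\ref{cor:proj}}

Condition \textbf{H0} is clear. We check \textbf{H1}. Since all $q_{\mathbf k}$ are positive,
$\EE N_n(y)>0$ if and only if $y=(\mathbf n,\mathbf k)$ for some
$\mathbf k\in\{0,\ldots,b^n-1\}^D$. Choose $\mathbf m\in\mathbb Z^D$ with
$(\mathbf n,\mathbf m)=1$. The vector
\[
\mathbf k:=\lfloor y/p\rfloor\mathbf 1+(y-p\lfloor y/p\rfloor)\mathbf m
\]
shows that $\EE N_n(y)>0$ for all integers $y\in[C,pb^n-C]$. Let $w$ consist of the $n$
digits of $\lfloor b^n/2\rfloor$ in base $b$. The entry $(i,j)$ of $\M_w$ is
$\EE N_n(ib^n+\lfloor b^n/2\rfloor-j)$, and this is positive for large $n$.

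The projections of all cubes of generation $n$ cover $[0,p]$. So $\M_u\ne0$ for every word
$u\in\A^n$, and $c^n\le|\M_u|\le C^n$. Hence $\Lambda(0+)=\log b$. The first moment bound
gives $\dim_HF\le\Lambda(1)/\log b$ a.s.

It remains to show that the dimension does not drop unless $\Lambda'(0+)<0<\Lambda'(1)$. Use
the measure $\QQ^{\mathbf e_0}$ with a parameter $s\in(0,1]$. By \eqref{expansion}, the
exponential Chebyshev inequality and the Borel--Cantelli lemma, $S_k/k\to\Lambda'(s)$ a.s.
By \eqref{gap} and \eqref{reg}, also $k^{-1}\log\uv_{(0;\omega_1\ldots\omega_k)}\to\Lambda'(s)$
a.s. Let $\nu$ be $\QQ^{\mathbf e_0}$ conditioned on a set of positive measure on which both
limits are uniform. Then \eqref{frost} holds with $\varepsilon_k=e^{-kI(s)+o(k)}$, where
\[
I(s):=\Lambda(s)-s\Lambda'(s)+\min\{0,\Lambda'(s)\}.
\]
Lemma~\ref{lem:energy}, applied to power gauges, gives $\dim_HK\ge I(s)/\log b$ a.s.\ on
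$\{K\ne\emptyset\}$.

If $\Lambda'(1)\le0$, then $I(1)=\Lambda(1)$, so that $\dim_HK\ge\dim_HF$. If
$\Lambda'(0+)\ge0$, then $0\le\Lambda'(s)\le\Lambda'(1)$ on $(0,1]$ and $I(s)\to\log b$ as
$s\to0$, so that $\dim_HK=1$ on $\{K\ne\emptyset\}$. Both cases are excluded by the
assumption of the corollary.\qed

\begin{thebibliography}{99}

\bibitem{Ban} V. Bansaye, Proliferating parasites in dividing cells: Kimmel's branching model
revisited. \emph{Ann. Appl. Probab.} \textbf{18} (2008), 967--996.

\bibitem{BF} J. Barral and D.-J. Feng, Projections of planar Mandelbrot random measures.
\emph{Adv. Math.} \textbf{325} (2018), 640--718.

\bibitem{Bir} G. Birkhoff, Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.}
\textbf{85} (1957), 219--227.

\bibitem{BDGM} D. Buraczewski, E. Damek, Y. Guivarc'h and S. Mentemeier, On multidimensional
Mandelbrot cascades. \emph{J. Difference Equ. Appl.} \textbf{20} (2014), 1523--1567.

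\bibitem{DG} F. M. Dekking and G. R. Grimmett, Superbranching processes and projections of
random Cantor sets. \emph{Probab. Theory Related Fields} \textbf{78} (1988), 335--355.

\bibitem{Fal} K. J. Falconer, Projections of random Cantor sets. \emph{J. Theoret. Probab.}
\textbf{2} (1989), 65--70.

\bibitem{FL} D.-J. Feng and K.-S. Lau, The pressure function for products of non-negative
matrices. \emph{Math. Res. Lett.} \textbf{9} (2002), 363--378.

\bibitem{GMW} S. Graf, R. D. Mauldin and S. C. Williams, The exact Hausdorff dimension in
random recursive constructions. \emph{Mem. Amer. Math. Soc.} \textbf{71} (1988), no.~381.

\bibitem{GL} Y. Guivarc'h and Q. Liu, Propri\'et\'es asymptotiques des processus de
branchement en environnement al\'eatoire. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}
\textbf{332} (2001), 339--344.

\bibitem{HM} M. Hairer and J. C. Mattingly, Spectral gaps in Wasserstein distances and the 2D
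stochastic Navier--Stokes equations. \emph{Ann. Probab.} \textbf{36} (2008), 2050--2091.

\bibitem{Jaf} B. Jaffuel, The critical barrier for the survival of branching random walk with
absorption. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{48} (2012), 989--1009.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. Springer,
1976.

\bibitem{Ly} R. Lyons, Random walks, capacity and percolation on trees. \emph{Ann. Probab.}
\textbf{20} (1992), 2043--2088.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}. Cambridge
University Press, 2016.

\bibitem{Mog} A. A. Mogulskii, Small deviations in a space of trajectories. \emph{Theory
Probab. Appl.} \textbf{19} (1974), 726--736.

\bibitem{OS} V. Orgov\'anyi and K. Simon, Projections of the random Menger sponge.
\emph{Asian J. Math.} \textbf{27} (2023).

\bibitem{PP} M. Peign\'e and C. Pham, The survival probability of a weakly subcritical
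multitype branching process in iid random environment. arXiv:2301.06932.

\bibitem{RS} M. Rams and K. Simon, The dimension of projections of fractal percolations.
\emph{J. Stat. Phys.} \textbf{154} (2014), 633--655.

\bibitem{VW} V. Vatutin and V. Wachtel, Multi-type subcritical branching processes in a random
environment. \emph{Adv. in Appl. Probab.} \textbf{50(A)} (2018), 281--289.

\end{thebibliography}
\end{document}
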